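# Sharp central limit theorems for epidemics with varying infectivity and waning immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the epidemic model of Forien, Pang, Pardoux and Zotsa-Ngoufack, we give a necessary and sufficient condition on the infectivity and susceptibility profiles for the functional central limit theorem (FCLT). The known FCLT assumes piecewise Hölder profiles with exponent greater than 1/2 and regular jump times. Finite $p$-variation for some $p$, with a logarithmic moment, is enough. So is a modulus of continuity $|\log h|^{-\beta}$ with $\beta>1/2$, while the FCLT can fail for $\beta=1/2$. With no regularity assumption, we prove the optimal rate $N^{-1/2}$, an Edgeworth expansion and a local limit theorem. These quantitative results allow arbitrary memory of all previous infections.

## 1. Introduction

In the model of [FPPZ], each of $N$ individuals draws at every infection a fresh pair $(\lambda,\gamma)$ of bounded càdlàg functions. They give its infectivity and susceptibility as functions of the time since that infection. An individual is infected at a rate equal to its susceptibility times the average infectivity of the population. The law of large numbers in [FPPZ] needs no further regularity.

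**Best previous results.**

- Zotsa-Ngoufack [Z1], extending Pang and Pardoux [PP], proved an FCLT in Skorokhod space for the average susceptibility and infectivity. It assumes that the profiles have boundedly many pieces, each Hölder with exponent greater than 1/2. It also assumes that the jump times have Hölder distribution functions with exponent greater than 1/2, and that the increments satisfy second and fourth moment bounds. We read these assumptions as applying to the initial profiles too.
- For the model of [GZ], with finite-dimensional traits and memory of the last infection, [Z2] proves an FCLT without regularity of the profiles. The convergence is in a negative Sobolev space. It therefore tests only against smooth functions, and does not give convergence of the paths of the force of infection for rough profiles.
- For the pulse vaccination model, [Z3] proves a law of large numbers.

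To my knowledge, no necessary condition and no rate in the central limit theorem is known for these models. Rates are known for Markov compartment models [K], and for mean-field Newtonian systems and diffusions [Du, Q1, Q2].

**What is new.**

1. Theorem A characterizes when the FCLT of [Z1] holds. Corollary A′ gives explicit sufficient conditions and a sharp threshold. The FCLT for the number of infected individuals always holds.
2. Theorem B shows that, with arbitrary memory, the interacting system has exactly the same Donsker classes as its i.i.d. limit.
3. Theorem C gives an FCLT in $L^2[0,T]$ with rate $N^{-1/2}$, with no regularity assumption.
4. Theorem D gives the Berry–Esseen bound, an Edgeworth expansion and a local limit theorem, again with no regularity assumption.

As in the works above, the infectivity is bounded and the estimates are on finite time intervals.

**Borrowed ideas.** Comparing a mean-field system with its i.i.d. limit through the likelihood ratio goes back to Sznitman [Sz] and Shiga and Tanaka [ST]. Our entropy estimate is in the style of Jabin and Wang [JW]. Contiguity has recently been deduced from such estimates for other particle systems [Q3]. Section 4 uses Lindeberg's interpolation (compare [Q2]) and a variant of the quarantine coupling of [Z1]. Conditioning to expose an independent sum is a standard device for local limit theorems; see [RR].

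## 2. Model and results

### 2.1 The general model

Fix $T,\lambda_*\in(0,\infty)$ and a standard Borel space $\Theta$ of marks. All functions below are measurable. A *history* is
$$x=(\theta_0,(t_1,\theta_1),\dots,(t_n,\theta_n)),\qquad n\ge0,\quad 0=t_0<t_1<\dots<t_n\le T .$$
The $t_i$ with $i\ge1$ are the infection times, and we put $t_i=\infty$ for $i>n$. Let $\mathcal X$ be the space of histories. Write $x^t$ for $x$ with the infections after time $t$ deleted, and $x^{t-}$ if an infection at $t$ is deleted too.

The data of the model are:

- a law $\nu_0$ on $\Theta$;
- an infectivity $\lambda_t(x)\in[0,\lambda_*]$;
- a kernel $\Gamma_t(x,d\theta)$ whose total mass $\gamma_t(x)\le1$ is the susceptibility.

Both $\lambda_t$ and $\Gamma_t$ depend on $x$ only through $x^{t-}$.

Under $P_N$, the histories $X_1,\dots,X_N$ have i.i.d. initial marks with law $\nu_0$. Individual $k$ is infected, with new mark in $d\theta$, at rate
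$$F_N(t)\,\Gamma_t(X_k,d\theta),\qquad F_N(t)=\frac1N\sum_{j=1}^N\lambda_t(X_j).$$
This includes the model of [GZ]. It also includes that of [Z3]: put an individual's vaccination times and vaccine profiles into $\theta_0$.

For a bounded deterministic $f\ge0$, let $\mu^f$ be the law of one history when $F_N$ is replaced by $f$. There is a unique $F$ with $F(t)=\mu^F(\lambda_t)$ for all $t$ (Section 3). Put
$$\mu=\mu^F,\qquad Q_N=\mu^{\otimes N},\qquad \bar\mu_N=\frac1N\sum_k\delta_{X_k},\qquad \eta_N=\sqrt N(\bar\mu_N-\mu).$$

### 2.2 The limit field

Let $\phi$ be a bounded function on $\mathcal X$, real or Hilbert-valued, and let $\|\phi\|=\sup|\phi|$. Let $\Pi_t\phi(x)$ be the expectation of $\phi$ when $x^t$ is continued on $(t,T]$ with the force $F$. Writing $\oplus$ for appending an infection, define
$$\nabla_t\phi(x,\theta)=\Pi_t\phi\big(x^{t-}\oplus(t,\theta)\big)-\Pi_t\phi(x^{t-}),\qquad D_t\phi(x)=\int\nabla_t\phi(x,\theta)\,\Gamma_t(x,d\theta),$$
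$$k_\phi(t)=\mu(D_t\phi),\qquad A\phi(x)=\int_0^Tk_\phi(t)\lambda_t(x)\,dt .$$
We have $\|D_t\phi\|\le2\|\phi\|$, and $D_s\lambda_t=0$ for $s\ge t$. Hence $A^m\phi$ is an integral over a simplex, and $\|A^m\phi\|\le(2\lambda_*T)^m\|\phi\|/m!$. Set
$$\tilde\phi=(I-A)^{-1}\phi=\sum_{m\ge0}A^m\phi .$$
The limit field $G$ is the centered Gaussian field with covariance
$$c(\phi,\psi)=\operatorname{Cov}_\mu(\tilde\phi,\tilde\psi).$$

### 2.3 The profile model

A *profile* is a uniformly bounded family $g=(g^\theta)_{\theta\in\Theta}$ of càdlàg functions on $\mathbb R_+$, extended by $0$ to negative times. Put
$$[g]_t(x)=g^{\theta_i}(t-t_i)\ \text{ for }t_i\le t<t_{i+1},\qquad \hat g_N(t)=\eta_N([g]_t).$$

The *profile model* is the model of [FPPZ, Z1]. It is given by laws $\nu_0,\nu$ and profiles $0\le\lambda^\theta\le\lambda_*$ and $0\le\gamma^\theta\le1$, through
$$\lambda_t(x)=[\lambda]_t(x^{t-}),\qquad \Gamma_t(x,d\theta)=[\gamma]_t(x^{t-})\,\nu(d\theta).$$
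It is consistent in $T$. Using left limits of the profiles in the rates, as [Z1] does, gives the same law.

The processes $\hat{\mathfrak F}^N,\hat{\mathfrak S}^N$ of [Z1] are $\hat\lambda_N,\hat\gamma_N$. The number of infected individuals corresponds to $g^\theta(a)=1\{0\le a<d^\theta\}$, where $d^\theta$ is the duration of the infection.

Let $\mathbf D$ be the Skorokhod space on $\mathbb R_+$ with the $J_1$ topology. Convergence in $\ell^\infty$ is meant as in [VW]. A uniformly bounded càdlàg process $Y$ is *Donsker* if, for i.i.d. copies $Y_k$ and every $T$, the sums $n^{-1/2}\sum_{k\le n}(Y_k-EY_k)$ converge in $\ell^\infty[0,T]$ to a tight limit.

### 2.4 Results

**Theorem A.** *In the profile model, let $g$ be any profile. Let $\theta_0\sim\nu_0$, and let $\theta\sim\nu$ be independent of $U$, which is uniform on $[0,1]$. Consider the following statements.*

*(i) $\hat g_N$ converges in law in $\mathbf D$.*

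*(ii) For every $T$, $\hat g_N$ converges in $\ell^\infty[0,T]$ to a tight version of $t\mapsto G([g]_t)$.*

*(iii) The processes $g^{\theta_0}$ and $g^\theta(\cdot-U)$ are Donsker.*

*Then (iii) $\Rightarrow$ (ii) $\Leftrightarrow$ (i). If infections can occur, meaning that $F(s)\,E\gamma^{\theta_0}(s)>0$ for some $s$, then all three are equivalent. Convergence holds jointly for finitely many profiles satisfying (ii).*

Condition (iii) does not involve the dynamics. For example, the FCLT for the infectivity needs no condition on $\gamma$.

**Corollary A′.** *Statements (i) and (ii) hold if, on every $[0,T]$, each of $g^{\theta_0}$ and $g^\theta$ satisfies one of the following conditions.*

*(a) For some $p<\infty$ and $\delta>0$, its $p$-variation $V$ satisfies $E(\log^+V)^{1+\delta}<\infty$.*

*(b) For some constants $m$, $C$ and $\beta>1/2$, the interval $[0,T]$ splits into at most $m$ random intervals, on each of which it has modulus of continuity $C\log^{-\beta}(e+1/h)$.*

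*In particular, the FCLT for the number of infected individuals holds in every profile model. On the other hand, there is a profile model satisfying (b) with $\beta=1/2$ in which $\hat\lambda_N$ does not converge in $\mathbf D$.*

The assumptions of [Z1] imply (b). Neither (a) nor (b) restricts the laws of the jump times, so deterministic infectious or immune periods are allowed.

The remaining theorems hold in the general model.

**Theorem B.** *The field $G$ extends continuously to $L^2(\mu)$. Let $\mathcal H\subset L^2(\mu)$ satisfy $\sup_{\phi\in\mathcal H}|\phi(x)-\mu(\phi)|<\infty$ for each $x$. Then $\eta_N$ converges under $P_N$ to a tight limit in $\ell^\infty(\mathcal H)$ if and only if $\mathcal H$ is a $\mu$-Donsker class. The limit is $G$.*

**Theorem C.** *Let $\phi$ be a bounded map from $\mathcal X$ to a separable Hilbert space $H$. Then $\eta_N(\phi)\Rightarrow G(\phi)$ in $H$. For every $\Psi\in C^3(H)$,*
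$$\big|E\Psi(\eta_N(\phi))-E\Psi(G(\phi))\big|\le\frac{C(\lambda_*,T)}{\sqrt N}\sum_{j=1}^3\|\Psi^{(j)}\|\,\|\phi\|^j,\tag{1}$$
*where $\|\Psi^{(j)}\|$ is the supremum of the operator norm of the $j$-th derivative.*

With $\phi=([\gamma]_\cdot,[\lambda]_\cdot)$, this gives a quantitative FCLT in $L^2[0,T]^2$ for every profile model, even when the FCLT in $\mathbf D$ fails.

Let $\mathcal N$ be the standard normal distribution function.

**Theorem D.** *Let $\phi$ be bounded, real and not $\mu$-a.s. constant. Then $\sigma^2=c(\phi,\phi)>0$. With $b$ and $\kappa$ as in (11), put*
$$\mathcal E_N(z)=\mathcal N(z)-\frac{\mathcal N'(z)}{\sqrt N}\Big(\frac b\sigma+\frac{\kappa\,(z^2-1)}{6\sigma^3}\Big).$$

*(a) $\sup_z|P_N(\eta_N(\phi)\le\sigma z)-\mathcal N(z)|=O(N^{-1/2})$.*

*(b) If $|\mu(e^{is\phi})|<1$ for all $s\ne0$, then $\sup_z|P_N(\eta_N(\phi)\le\sigma z)-\mathcal E_N(z)|=o(N^{-1/2})$.*

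*(c) Suppose that $\phi$ is integer-valued and $|\mu(e^{is\phi})|<1$ for $0<|s|\le\pi$. Let $p_m=P_N(\sum_k\phi(X_k)=m)$ and $z_m=(m-N\mu(\phi))/(\sigma\sqrt N)$. Then*
$$\sup_m\big|\sigma\sqrt N\,p_m-\mathcal E_N'(z_m)\big|=O(N^{-2/3}\log^7N),\qquad \sum_m\Big|p_m-\frac{\mathcal N'(z_m)}{\sigma\sqrt N}\Big|=O(N^{-1/2}).$$

Here the constants depend on $\phi$ and on the model. Part (c) applies to the number of infected individuals at any time when their limiting proportion lies in $(0,1)$. That number thus has atoms of order $N^{-1/2}$, so the rate in (a) is optimal.

## 3. A martingale decomposition

### 3.1 Construction

Since $\Theta$ is standard Borel, a uniform variable $v\in[0,1]$ can be turned measurably into either a mark with sub-probability law $\Gamma_t(x,\cdot)$ or the outcome "no infection". Call this operation an *exposure*.

Give each individual an independent standard Poisson measure on $[0,T]\times\mathbb R_+\times[0,1]$. Expose it at each atom $(t,z,v)$ with $z\le F_N(t)$. This constructs $P_N$, and likewise $\mu^f$. Using the same noise for two forces gives
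$$|\mu^f(B)-\mu^{f'}(B)|\le\int_0^t|f-f'|\,ds\qquad\text{for events $B$ determined by }x^t.\tag{2}$$
Picard iteration now gives the existence and uniqueness of $F$.

Let $\varrho$ be the finite measure on $\mathcal X$ that equals $\nu_0(d\theta_0)\prod_{i=1}^ndt_i\,\Gamma_{t_i}(x,d\theta_i)$ on histories with $n$ infections. By the likelihood formula for marked point processes [J], $\mu^f$ has $\varrho$-density
$$\prod_{i=1}^nf(t_i)\,\exp\Big(-\int_0^Tf(t)\gamma_t(x)\,dt\Big).\tag{3}$$
A system of $N$ individuals driven by a bounded predictable force has as its $\varrho^{\otimes N}$-density the product of the expressions (3), with that force in place of $f$.

### 3.2 Moments

In Sections 3 and 4, $\phi$ takes values in Euclidean $\mathbb R^d$, and constants do not depend on $N$, $d$ or $\phi$.

**Lemma 1.** *For every $x$ and $t$,*
$$\Pi_t\phi(x)=\Pi_0\phi(x)+\sum_{0<t_i\le t}\nabla_{t_i}\phi(x,\theta_i)-\int_0^tF(s)D_s\phi(x)\,ds .$$

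*Proof.* Let $y$ have no infection after time $s$, and put $e(t,r)=\exp(-\int_t^rF(v)\gamma_v(y)\,dv)$. Conditioning on the next infection gives, for $t\ge s$,
$$\Pi_t\phi(y)=e(t,T)\phi(y)+\int_t^Te(t,r)F(r)\int\Pi_r\phi(y\oplus(r,\theta))\,\Gamma_r(y,d\theta)\,dr .$$
So $t\mapsto\Pi_t\phi(y)$ is absolutely continuous on $[s,T]$, with derivative $-F(t)D_t\phi(y)$. This describes $\Pi_t\phi(x)$ between infections. Its jump at $t_i$ is $\nabla_{t_i}\phi(x,\theta_i)$. ∎

**Lemma 2.** *Under $P_N$, for $p\ge2$ and $I\subset\{1,\dots,N\}$,*
$$\Big\|N^{-1/2}\sum_{k\in I}\big(\phi(X_k)-\mu(\phi)\big)\Big\|_{L^p}\le C_p\|\phi\|.$$

*Proof.* Apply Lemma 1 and compensate the jumps. Since $\sqrt N(F_N(s)-F(s))=\eta_N(\lambda_s)$, we get
$$\frac1{\sqrt N}\sum_{k\in I}\big(\Pi_t\phi(X_k)-\mu(\phi)\big)=M_t+\int_0^t\eta_N(\lambda_s)\,\frac1N\sum_{k\in I}D_s\phi(X_k)\,ds,\tag{4}$$
where $M$ is a martingale.

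The initial value $M_0$ is a normalized sum of centered i.i.d. vectors. The jumps of $M$ are at most $2\|\phi\|/\sqrt N$, and their number is dominated by a Poisson variable of mean $N\lambda_*T$. The Burkholder–Davis–Gundy inequality in Hilbert space gives $\|M_T\|_{L^p}\le C_p\|\phi\|$.

Use (4) at time $T$, where $\Pi_T\phi=\phi$. With $\phi=\lambda_t$ and $I=\{1,\dots,N\}$ it gives
$$\|\eta_N(\lambda_t)\|_{L^p}\le C_p+2\lambda_*\int_0^t\|\eta_N(\lambda_s)\|_{L^p}\,ds .$$
By Gronwall's lemma these norms are bounded uniformly in $N$ and $t$. Inserting this in (4) proves the claim. ∎

### 3.3 Removing the linear drift

Let $h=k_{\tilde\phi}$, so that $\tilde\phi=\phi+\int_0^Th(s)\lambda_s\,ds$. Define
$$\Phi_t=\Pi_t\tilde\phi-\int_0^th(s)\lambda_s\,ds,\qquad W_t=\eta_N(\Phi_t),\qquad q_{j,t}(x)=\int\nabla_t\tilde\phi(x,\theta)^{\otimes j}\,\Gamma_t(x,d\theta).$$
Then $\|\Phi_t\|\le C\|\phi\|$, $W_T=\eta_N(\phi)$ and $h(t)=\mu(q_{1,t})$. Formula (4) for $\tilde\phi$ becomes
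$$W_t=M_t+\frac1{\sqrt N}\int_0^t\eta_N(\lambda_s)\,\eta_N(q_{1,s})\,ds.\tag{5}$$
Here $M_0=\eta_N(\Pi_0\tilde\phi)$, and $M-M_0$ is the compensated sum of the jumps $N^{-1/2}\nabla_t\tilde\phi(X_k,\theta)$.

Since $\Pi_s\Pi_t=\Pi_{s\wedge t}$, we have $k_{\Pi_t\tilde\phi}=h1_{[0,t]}$. Hence $(I-A)\Pi_t\tilde\phi=\Phi_t$. Lemma 1 under $\mu$ then gives
$$\operatorname{Cov}G(\Phi_t)=\operatorname{Cov}_\mu(\Pi_t\tilde\phi)=\operatorname{Cov}_\mu(\Pi_0\tilde\phi)+\int_0^tV_s\,ds,\qquad V_s=F(s)\mu(q_{2,s}).\tag{6}$$

### 3.4 The limit agrees with that of [Z1]

The field $\mathbb B(\phi)=G(\phi-A\phi)$ has covariance $\operatorname{Cov}_\mu$, and
$$G(\phi)=\mathbb B(\phi)+\int_0^Tk_\phi(s)G(\lambda_s)\,ds.$$
By Lemma 1, $\mu^f(\phi)-\mu(\phi)=\int(f-F)(s)\,\mu^f(D_s\phi)\,ds$. By (2), the derivative of $f\mapsto\mu^f(\phi)$ at $F$ in a direction $y\ge0$ is therefore $\int k_\phi\,y\,ds$.

In the profile model, decomposing at the last infection gives
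$$\mu^f([g]_t)=E\Big[g^{\theta_0}(t)e^{-\int_0^t\gamma^{\theta_0}(r)f(r)dr}\Big]+\int_0^tE\Big[g^\theta(t-s)e^{-\int_s^t\gamma^\theta(r-s)f(r)dr}\Big]\mu^f(\gamma_s)f(s)\,ds .$$
Differentiate at $f=F$, extend linearly in $y$, and take $y=G([\lambda]_\cdot)$. For $g=\gamma$ and $g=\lambda$, this is the Volterra system of [Z1], with driving noise $(\hat{\mathfrak J},\hat{\mathfrak M})=(\mathbb B([\gamma]_\cdot),\mathbb B([\lambda]_\cdot))$.

## 4. Proof of the bound (1)

We may assume that the right side of (1) is finite. By projection and dominated convergence, we may also assume $H=\mathbb R^d$.

Let $\Psi_t(w)=E\Psi(w+Z_t)$, where $Z_t$ is centered Gaussian with covariance $\int_t^TV_s\,ds$. Then $\|\Psi_t^{(j)}\|\le\|\Psi^{(j)}\|$ and $\partial_t\Psi_t=-\frac12\Psi_t''[V_t]$ for a.e. $t$. The change of variables formula applied to (5) gives
$$\begin{aligned}E\Psi(W_T)-E\Psi_0(W_0)=\int_0^TE\Big[&N^{-1/2}\eta_N(\lambda_t)\,\Psi_t'(W_t)[\eta_N(q_{1,t})]\\&+\tfrac12\Psi_t''(W_t)\big[F_N(t)\bar\mu_N(q_{2,t})-V_t\big]+r_t\Big]dt.\end{aligned}\tag{7}$$
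Here
$$r_t=F_N(t)\sum_k\int\operatorname{Rem}_t\big(N^{-1/2}\nabla_t\tilde\phi(X_k,\theta)\big)\,\Gamma_t(X_k,d\theta),$$
where $\operatorname{Rem}_t$ is the remainder in the second order Taylor expansion of $\Psi_t$ at $W_t$.

We have $|r_t|\le CN^{-1/2}\|\Psi'''\|\|\phi\|^3$. By Lemma 2, the first term in (7) contributes at most $CN^{-1/2}\|\Psi'\|\|\phi\|$.

In the second term, $q_{2,t}$ has trace norm at most $C\|\phi\|^2$. So replacing $F_N$ by $F$ costs $CN^{-1/2}\|\Psi''\|\|\phi\|^2$. By exchangeability, it remains to bound
$$E\,\Psi_t''(W_t)\big[q_{2,t}(X_1)-\mu(q_{2,t})\big].\tag{8}$$

Build $\bar X_1$ from the initial mark and Poisson measure of individual 1, using the force $F$. It has law $\mu$, and
$$P(\bar X_1\ne X_1)\le\int_0^TE|F_N-F|\,dt\le CN^{-1/2}.$$

Next, build a system $X'$ by resampling the initial mark and Poisson measure of individual 1. It is independent of $\bar X_1$. Let $K_t$ count individual 1 together with the individuals whose histories in $X$ and $X'$ differ by time $t$. This count increases at rate at most $N|F_N(t)-F_N'(t)|\le\lambda_*K_{t-}$. Hence $EK_T\le e^{\lambda_*T}$, and $E|W_t-W_t'|\le CN^{-1/2}\|\phi\|$.

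Replacing $(W_t,X_1)$ by $(W_t',\bar X_1)$ makes (8) vanish. So (8) is at most $CN^{-1/2}(\|\Psi''\|\|\phi\|^2+\|\Psi'''\|\|\phi\|^3)$ in absolute value.

Finally, $W_0$ is a normalized i.i.d. sum. Replacing its summands one at a time by Gaussian vectors with the same covariance, and using (6), gives
$$|E\Psi_0(W_0)-E\Psi(G(\phi))|\le CN^{-1/2}\|\Psi'''\|\|\phi\|^3.$$
This proves (1). ∎

In particular, the finite-dimensional distributions of $\eta_N$ on bounded functions converge to those of $G$.

## 5. Contiguity and Theorem B

The next result needs no lower bound on $F$, which may vanish, for instance during a latent period.

**Proposition 3.** *The relative entropy satisfies $\operatorname{Ent}(P_N|Q_N)\le H_*:=(e^{2\lambda_*T}-1)\log3$. Moreover, for all events $B_N$ and all $y>0$,*
$$P_N(B_N)\le\frac{H_*+\log2}{\log(1+1/Q_N(B_N))},\tag{9}$$
$$\limsup_NQ_N(B_N)\le e^{2y}\limsup_NP_N(B_N)+\lambda_*T(y^{-1}+y^{-2}).\tag{10}$$

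*Proof.* Put $S_N(t)=\bar\mu_N(\gamma_t)\le1$. Let $\rho_t=F_N(t)/F(t)$ if $F(t)>0$, and $\rho_t=1$ otherwise. For $1\le m\le\infty$, let $P_{N,m}$ be the law of the system with force $F(t)(\rho_t\wedge m)$. By (3), it has a density $L_m$ with respect to $Q_N$, and
$$\log L_m=\sum_s\log(\rho_s\wedge m)-\int_0^TNS_NF\,(\rho\wedge m-1)\,dt .$$
Here and below, $\sum_s$ runs over all infection times in the population.

If $F(t)=0$, then $\lambda_t=0$ $\mu$-a.s. So $\int F_N1_{\{F=0\}}\,dt=0$ holds $Q_N$-a.s., and hence $P_{N,\infty}$-a.s. Thus $P_{N,\infty}$ has the rates that define $P_N$, and $P_{N,\infty}=P_N$.

*The entropy bound.* Let $\Lambda(r)=r\log r-r+1$. Under $Q_N$, $F_N(t)/\lambda_*$ is an average of i.i.d. variables in $[0,1]$. Chernoff's bounds for the two tails show that $Y_t=NF(t)\Lambda(\rho_t)/\lambda_*$ satisfies $Q_N(Y_t\ge y)\le2e^{-y}$. Hence $E_{Q_N}e^{Y_t/2}\le3$.

For $m<\infty$, let $H_t$ be the entropy of $P_{N,m}$ relative to $Q_N$ up to time $t$. It is bounded in $t$, and
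$$H_t=E_{P_{N,m}}\int_0^tNS_NF\,\Lambda(\rho\wedge m)\,ds\le\lambda_*\int_0^tE_{P_{N,m}}Y_s\,ds\le2\lambda_*\int_0^t(H_s+\log3)\,ds .$$
The last step uses the entropy inequality $E_PZ\le\operatorname{Ent}(P|Q)+\log E_Qe^Z$ with $Z=Y_s/2$. Gronwall's lemma gives $H_T\le H_*$.

Since $L_m\to L_\infty$ pointwise, Fatou's lemma gives the same bound for $P_N$. The entropy inequality with $Z=1_{B_N}\log(1+1/Q_N(B_N))$ gives (9).

*The reverse bound.* Work under $Q_N$. The expected number of infections at times when $\rho<1/2$ is at most $\int_0^TNFe^{-NF/(8\lambda_*)}dt$. This tends to $0$ by bounded convergence.

For $r\ge1/2$ we have $\log r\ge(r-1)-(r-1)^2$. So if there is no such infection, then $\log L_\infty\ge\mathcal M-\mathcal R$, where
$$\mathcal M=\sum_s(\rho_s-1)-\int_0^TNS_NF(\rho-1)\,dt,\qquad\mathcal R=\sum_s(\rho_s-1)^2 .$$
Since $\operatorname{Var}_\mu\lambda_t\le\lambda_*F(t)$,
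$$E\mathcal M^2=E\mathcal R\le\int_{\{F>0\}}\frac{\operatorname{Var}_\mu\lambda_t}{F(t)}\,dt\le\lambda_*T .$$
Thus $\limsup_NQ_N(L_\infty<e^{-2y})\le\lambda_*T(y^{-1}+y^{-2})$, which implies (10). ∎

**End of the proof of Theorem C.** Let $\phi$ be Hilbert-valued with $\mu(|\phi|^2)<\infty$. Choose bounded maps $\phi_m$ with finite-dimensional range that converge to $\phi$ in $L^2(\mu)$. By Chebyshev's inequality under $Q_N$ and by (9),
$$\lim_{m\to\infty}\sup_NP_N\big(|\eta_N(\phi-\phi_m)|>\varepsilon\big)=0\qquad(\varepsilon>0).$$
Together with (1), this shows that $G(\phi_m)$ is Cauchy in probability and that $\eta_N(\phi)$ converges in law to its limit. This completes Theorem C and extends $G$ continuously to $L^2(\mu)$. ∎

**Proof of Theorem B.** The finite-dimensional distributions of $\eta_N$ converge under both $P_N$ and $Q_N$. By [VW, Theorems 1.5.4 and 1.5.6], convergence to a tight limit under either law is then equivalent to the following condition. For all $\varepsilon,\delta>0$, there is a finite partition of $\mathcal H$ such that the outer probability that $\eta_N$ oscillates by more than $\varepsilon$ on some cell has limit superior below $\delta$.

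Inequalities (9) and (10) extend to outer probabilities by taking measurable covers. So the condition holds under $P_N$ if and only if it holds under $Q_N$. ∎

## 6. Proofs of Theorem A and Corollary A′

### 6.1 Donsker processes

Fix $T$. For a finite partition $\pi$ of $[0,T]$, let $\|y\|_\pi$ be the largest oscillation of $y$ on a cell. With i.i.d. copies $Y_k$ of $Y$ and independent symmetric signs $\epsilon_k$, put
$$a_n^\pi(Y)=E\Big\|\sum_{k\le n}\epsilon_kY_k\Big\|_\pi,\qquad\|Y\|_*=\sup_nn^{-1/2}E\sup_{t\le T}\Big|\sum_{k\le n}\epsilon_kY_k(t)\Big| .$$
We use two standard facts about uniformly bounded càdlàg processes.

**(D1)** Sums and products of Donsker processes on a common probability space are Donsker [VW, Examples 2.10.7 and 2.10.8]. Processes constant in time are Donsker, and so is $1\{t<\tau\}$ for any random $\tau$.

**(D2)** $Y$ is Donsker on $[0,T]$ if and only if $\inf_\pi\limsup_nn^{-1/2}a_n^\pi(Y)=0$. In that case $\|Y\|_*<\infty$ [VW, Theorem 1.5.6, Lemmas 2.3.6 and 2.3.11]. Centering is immaterial here, because refining $\pi$ makes $\|EY\|_\pi$ small.

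**Lemma 4.** *Let $Y$ be Donsker on $[0,T]$. Suppose that $P(Y'\in B)\le K\,P(Y\in B)$ for all measurable sets $B$ of nonzero paths. Then $Y'$ is Donsker on $[0,T]$. If $K\le1$, then $\|Y'\|_*\le\sqrt K\,\|Y\|_*$.*

*Proof.* First let $K\le1$. By the Radon–Nikodym theorem, $Y'$ has the law of $\zeta\xi Y$, where $\xi$ is Bernoulli$(K)$ and independent of $Y$, and $\zeta\in\{0,1\}$. By Jensen's inequality, deleting terms from a sum with random signs does not increase its expected seminorm. Hence
$$a_n^\pi(Y')\le E\,a^\pi_{\operatorname{Bin}(n,K)}(Y)\le a_n^\pi(Y),$$
and $Y'$ is Donsker by (D2). The first inequality also holds for the supremum norm. Together with $E\sqrt{\operatorname{Bin}(n,K)}\le\sqrt{nK}$, it gives the bound on $\|Y'\|_*$.

If $K>1$, take an integer $m\ge K$ and an independent $\iota$ uniform on $\{1,\dots,m\}$. Apply the first case to each $Y'1\{\iota=j\}$ and add, using (D1). ∎

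For a bounded interval $J\subset\mathbb R_+$ of positive length, let $Y^J=g^\theta(\cdot-U_J)$, with $U_J$ uniform on $J$ and independent of $\theta\sim\nu$. *If $Y^J$ is Donsker for one $J$, then it is Donsker for every $J$.* Indeed, translating $J$ only shifts the process in time. Any other interval $J'$ is a finite disjoint union of intervals $J_l$, each contained in a translate of $J$. Apply Lemma 4 to each $Y^{J'}1\{U_{J'}\in J_l\}$ and add.

By Theorem B, statement (ii) is equivalent to $[g]$ being Donsker under $\mu$. Sections 6.2 and 6.3 therefore work under $\mu$.

### 6.2 (iii) implies (ii)

Write $[g]=\sum_{i\ge0}Z^i$, where $Z_t^i=g^{\theta_i}(t-t_i)1\{t<t_{i+1}\}$, and $Z^i=0$ if $t_i=\infty$. By (D1), $Z^0$ is Donsker.

Infections occur at rate at most $\lambda_*$. So for $i\ge1$, the law of $(t_i,\theta_i,t_{i+1})$ on $\{t_i\le T\}$ is at most
$$\frac{\lambda_*^iT^{i-1}}{(i-1)!}\,1_{[0,T]}(s)\,ds\;\nu(d\theta)\;\big(\lambda_*1_{[0,T]}(r)\,dr+\delta_\infty(dr)\big).$$
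This is $K_i=(1+\lambda_*T)(\lambda_*T)^i/(i-1)!$ times a fixed probability measure. Under that probability measure, $Z_t^*=g^\theta(t-s)1\{t<r\}$ is Donsker, by (iii), the observation about $Y^J$, and (D1).

By Lemma 4, each $Z^i$ is Donsker, and $\|Z^i\|_*\le\sqrt{K_i}\,\|Z^*\|_*$ for large $i$. These bounds are summable. Also,
$$n^{-1/2}a_n^\pi([g])\le n^{-1/2}a_n^\pi\Big(\sum_{i\le m}Z^i\Big)+2\sum_{i>m}\|Z^i\|_* .$$
By (D1) and (D2), $[g]$ is Donsker.

### 6.3 (ii) implies (iii) when infections can occur

By (D1), the following two processes are Donsker on $[0,T]$:
$$[g]_t1\{t_1=\infty\}=g^{\theta_0}(t)1\{t_1=\infty\},$$
$$[g]_t1\{t_1\le t,\ t_2=\infty\}=g^{\theta_1}(t-t_1)1\{t_1\le T,\ t_2=\infty\}.$$
By (3), the law of $\theta_0$ on $\{t_1=\infty\}$ is at least $e^{-\lambda_*T}\nu_0$. So $g^{\theta_0}$ is Donsker by Lemma 4.

Likewise, the law of $(t_1,\theta_1)$ on $\{t_1\le T,\ t_2=\infty\}$ is at least
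$$e^{-\lambda_*T}F(s)\,E\gamma^{\theta_0}(s)\,ds\,\nu(d\theta).$$
Under $\mu$ there is a.s. no infection at a given time, so $F(s)=\mu([\lambda]_s)$. Hence $F(s)E\gamma^{\theta_0}(s)$ is right-continuous, and it is bounded below by a positive constant on some interval $J$. For every $T\ge\sup J$, Lemma 4 shows that $Y^J$ is Donsker on $[0,T]$. Therefore $Y^{[0,1]}$ is Donsker.

### 6.4 (i) is equivalent to (ii)

Locally uniform convergence implies $J_1$ convergence, so (ii) implies (i).

Conversely, suppose $\hat g_N\Rightarrow Z$ in $\mathbf D$. The covariance $c$ is continuous under bounded pointwise convergence. By Theorem C and one-sided limits, $Z$ is therefore a version of $G([g]_\cdot)$, and its jump $\Delta Z(t)$ has the law of $G([g]_t-[g]_{t-})$. Let $\mathcal T$ be the countable set of times at which this Gaussian variable is nondegenerate.

*Almost surely, $Z$ has no jumps outside $\mathcal T$.* Let $j(Z)$ be the largest absolute jump of $Z$ in $[0,T]\setminus\mathcal T$. By Fernique's theorem, $Ej(Z)^2<\infty$. Independent copies $Z',Z''$ have a.s. no common jump outside $\mathcal T$, and $(Z'+Z'')/\sqrt2$ has the law of $Z$. Hence
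$$2Ej(Z)^2=E\max\big(j(Z')^2,j(Z'')^2\big).$$
The minimum of these two i.i.d. variables thus has mean zero, so $j(Z)=0$ a.s.

From any subsequence, extract a further one along which $(\hat g_N,(\Delta\hat g_N(t))_{t\in\mathcal T})$ converges in law. Take an almost surely convergent representation. By Theorem C, each $\Delta\hat g_N(t)$ with $t\in\mathcal T$ has a nondegenerate Gaussian limit, which is a.s. nonzero.

Choose time changes $\tau_N$ with $\tau_N\to\mathrm{id}$ and $\hat g_N-Z\circ\tau_N\to0$ locally uniformly. For $t\in\mathcal T$, the jumps $\Delta Z(\tau_N(t))$ have a nonzero limit. Since $Z$ is càdlàg, this forces $\tau_N(t)=t$ for large $N$.

Now let $s_N\to s$. Then $\tau_N(s_N)\to s$ too. If $Z$ jumps at $s$, then $s_N$ and $\tau_N(s_N)$ are eventually on the same side of $s$. So $Z(\tau_N(s_N))-Z(s_N)\to0$ in every case. It follows that $\hat g_N\to Z$ locally uniformly.

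Thus $\|\hat g_N\|_\pi\Rightarrow\|Z\|_\pi$ along the full sequence, for every $\pi$. The càdlàg functions on $[0,T]$ with jumps only in $\mathcal T$ form a separable Banach space, so $Z$ is tight in $\ell^\infty[0,T]$. The partition criterion used for Theorem B now gives (ii).

Joint convergence follows from Theorem C and componentwise asymptotic tightness. This proves Theorem A. ∎

### 6.5 Proof of Corollary A′

Let $n_\varepsilon(y)$ be the largest $n$ for which there are $s_1<s_1'\le s_2<\dots\le s_n<s_n'$ in $[0,T]$ with $|y(s_i')-y(s_i)|>\varepsilon$ for all $i$.

**Lemma 5.** *A uniformly bounded càdlàg process $Y$ is Donsker on $[0,T]$ if there is a nonincreasing function $M\ge1$ with*
$$P\big(n_\varepsilon(Y)>M(\varepsilon)\big)\le\varepsilon^2\quad(0<\varepsilon\le1),\qquad\int_0^1\sqrt{\log M(\varepsilon)}\,d\varepsilon<\infty .$$

*Proof.* Let $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|Y_t-Y_{\tau_j}|>2\varepsilon\}$. The measure on $[0,T]$ given by
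$$B\mapsto E\big[1\{n_\varepsilon(Y)\le M(\varepsilon)\}\,\#\{j\ge1:\tau_j\in B\}\big]$$
has mass at most $M(\varepsilon)$. Split $[0,T]$ into $O(M(\varepsilon)\varepsilon^{-2})$ cells, each a singleton or an open interval of measure at most $\varepsilon^2$.

On each cell, $Y$ oscillates by at most $4\varepsilon$ outside an event of probability at most $2\varepsilon^2$. So the infimum and supremum of $Y$ on the cell form a bracket of $L^2$ size $O(\varepsilon)$. Hence the bracketing integral $\int_0^1\sqrt{\log N_{[\,]}(\varepsilon)}\,d\varepsilon$ is finite. By Ossiander's theorem [VW, Theorem 2.5.6], $Y$ is Donsker. ∎

**Sufficiency.** We have $n_\varepsilon(g^\theta(\cdot-U))\le n_\varepsilon(g^\theta)+1$, so it is enough to find $M$ for the unshifted profiles.

- In case (a), let $V$ be the supremum of the sums of $p$-th powers of increments. Then $n_\varepsilon\le V\varepsilon^{-p}$, and Markov's inequality allows $M(\varepsilon)=\varepsilon^{-p}\exp(C\varepsilon^{-2/(1+\delta)})$.
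- In case (b), we can take $M(\varepsilon)=m+T\exp((C/\varepsilon)^{1/\beta})$.

Both choices satisfy the integral condition. The profile $1\{0\le a<d^\theta\}$ satisfies (a).

**Failure at $\beta=1/2$.** Let $w(y)$ be the distance from $y$ to $\mathbb Z$, let $m_j=2^{4^j}$, and let $\epsilon_{j,l}$ be independent symmetric signs. For $a\ge0$, put
$$\lambda^\theta(a)=1_{\{a<1\}}\Big(1+\sum_{j\ge1}2^{-j}\epsilon_{j,\lfloor m_ja\rfloor}\,w(m_ja)\Big),\qquad\gamma^\theta(a)=1_{\{a\ge1\}} .$$
Let the initial pair be $(1_{\{a<1\}},1_{\{a\ge1\}})$ or $(0,1)$, each with probability $1/2$. Then infections can occur.

On $[0,1)$, the increments of $\lambda^\theta$ over a distance $h$ are at most $\sum_j2^{-j}\min(1,m_jh)$. Splitting the sum according to whether $m_j\le h^{-1/2}$ bounds it by $C\log^{-1/2}(e+1/h)$. So (b) holds with $\beta=1/2$.

Let $Y=\lambda^\theta(\cdot-U)$, and take $s,t\in[1/2,1)$ with $|s-t|\ge1/m_j$. Given $U\le1/2$, the variables $Y_s$ and $Y_t$ use different signs at level $j$. Hence
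$$\operatorname{Var}(Y_t-Y_s)\ge4^{-j}\int_0^{1/2}w(m_j(t-v))^2\,dv=4^{-j}/24 .$$
The covering numbers in the standard deviation metric therefore satisfy $N(2^{-j}/10)\ge m_j/2$. So $\varepsilon^2\log N(\varepsilon)$ does not tend to $0$.

A tight Gaussian limit would have bounded paths that are uniformly continuous in this metric [VW, Example 1.5.10]. By Sudakov's minoration [LT, Corollary 3.19], this would force $\varepsilon^2\log N(\varepsilon)\to0$. So $Y$ is not Donsker, and by Theorem A, $\hat\lambda_N$ does not converge in $\mathbf D$. ∎

## 7. Proof of Theorem D

Use the notation of Section 3.3 with $d=1$. Constants may now depend on $\phi$ and on the model, and $N$ is large.

Suppose $\sigma=0$. By (6), $V_t=0$ for a.e. $t$. The Cauchy–Schwarz inequality gives $F(t)h(t)^2\le V_t$, so $\mu(|\tilde\phi-\phi|)\le\int|h|F\,dt=0$. Then $\phi=\tilde\phi$ is $\mu$-a.s. constant, contrary to assumption. Hence $\sigma>0$.

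Put $\xi=\Pi_0\tilde\phi-\mu(\tilde\phi)$ and $a_t=\mu(q_{2,t})\lambda_t+F(t)q_{2,t}$. Define
$$\begin{aligned}b&=\int_0^Tc(\lambda_t,q_{1,t})\,dt,\\ \kappa&=\mu(\xi^3)+\int_0^T\big[F(t)\mu(q_{3,t})+3c(a_t,\Phi_t)+6c(\lambda_t,\Phi_t)\,c(q_{1,t},\Phi_t)\big]dt .\end{aligned}\tag{11}$$
Let $\varphi_N(u)=Ee^{iu\eta_N(\phi)}$. The Fourier–Stieltjes transform of $\mathcal E_N(\cdot/\sigma)$ is
$$e_N(u)=e^{-\sigma^2u^2/2}\Big(1+N^{-1/2}\big(iub+(iu)^3\kappa/6\big)\Big).$$

### 7.1 Low frequencies

**Lemma 6.** *For $|u|\le\log N$, we have $|\varphi_N(u)-e_N(u)|\le CN^{-2/3}|u|(1+|u|)^5$.*

*Proof.* Let $\sigma_t^2=c(\Phi_t,\Phi_t)$. Apply (7) to $\Psi(w)=e^{iuw}$. By (6), $\Psi_t(w)=e^{iuw-u^2(\sigma^2-\sigma_t^2)/2}$. We have the identity
$$F_N(t)\bar\mu_N(q_{2,t})-V_t=N^{-1/2}\eta_N(a_t)+N^{-1}\eta_N(\lambda_t)\eta_N(q_{2,t}).$$
Expand $r_t$ one order further and use Lemma 2. The integrand in (7) becomes
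$$\frac1{\sqrt N}E\Big[\Psi_t(\eta_N(\Phi_t))\Big(iu\,\eta_N(\lambda_t)\eta_N(q_{1,t})+\frac{(iu)^2}2\eta_N(a_t)+\frac{(iu)^3}6F(t)\mu(q_{3,t})\Big)\Big]\tag{12}$$
plus an error $O((u^2+u^4)/N)$.

We now replace $\eta_N$ by $G$ in (12). For $\psi,\psi'\in\{\lambda_t,q_{1,t},a_t\}$, let
$$\chi(\alpha,\alpha')=Ee^{i\eta_N(u\Phi_t+\alpha\psi+\alpha'\psi')}-Ee^{iG(u\Phi_t+\alpha\psi+\alpha'\psi')} .$$
By (1), $|\chi|\le CN^{-1/2}(1+|u|)^3$ on $[0,1]^2$. By Lemma 2, the derivatives of $\chi$ in $(\alpha,\alpha')$ up to order three are bounded uniformly in $N$, $u$ and $t$. Comparing derivatives with finite differences of step $N^{-1/6}$ gives
$$|\chi(0)|+|\partial_\alpha\chi(0)|+|\partial_\alpha\partial_{\alpha'}\chi(0)|\le CN^{-1/6}(1+|u|)^3 .$$
So the replacement changes (12) by at most $CN^{-2/3}|u|(1+|u|)^5$.

Gaussian integration by parts gives
$$E\big[e^{iuG(\Phi_t)}G(\psi)\big]=iu\,c(\psi,\Phi_t)\,e^{-u^2\sigma_t^2/2},$$
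$$E\big[e^{iuG(\Phi_t)}G(\psi)G(\psi')\big]=\big(c(\psi,\psi')+(iu)^2c(\psi,\Phi_t)c(\psi',\Phi_t)\big)e^{-u^2\sigma_t^2/2}.$$

For the initial term, expanding $N\log\mu(e^{iu\xi/\sqrt N})$ gives
$$E\Psi_0(W_0)=e^{-\sigma^2u^2/2}\Big(1+\frac{(iu)^3\mu(\xi^3)}{6\sqrt N}\Big)+O\Big(\frac{u^4+u^6}N\Big).$$
Integrating (12) over $t$ and adding this term gives $e_N(u)$, with the stated error. ∎

### 7.2 High frequencies

The idea is that a positive fraction of the individuals make no infectious contacts, and many of these are conditionally i.i.d.

**Lemma 7.** *There are $s_0,c_0>0$ such that*
$$|\varphi_N(u)|\le e^{-c_0u^2}+CN^{-3}\qquad\text{for }|u|\le s_0\sqrt N.$$
*If $|\mu(e^{is\phi})|<1$ on a compact set $\mathcal K$, then $\sup_{s\in\mathcal K}|\varphi_N(s\sqrt N)|=O(N^{-3})$.*

*Proof.* We use a second construction of $P_N$. For each ordered pair $(j,k)$, including $j=k$, take an independent Poisson measure $R_{jk}$ on $[0,T]\times[0,\lambda_*]\times[0,1]$ with intensity $N^{-1}dt\,dz\,dv$. An atom $(t,z,v)$ of $R_{jk}$ exposes $k$ if $z\le\lambda_t(X_j)$.

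Let $I=\{1,\dots,\lceil N/2\rceil\}$. Call $k\notin I$ a *leaf* if $R_{kj}=0$ for all $j$, and $R_{jk}=0$ for all $j\notin I$. The set $L$ of leaves is determined by the $R_{jk}$ with $j\notin I$. Let $\mathcal G$ be generated by:

- all $R_{jk}$ with $j\notin I$;
- the initial marks of the individuals outside $L$;
- the $R_{jk}$ with $j\in I$ and $k\notin L$.

Leaves expose nobody, so the histories of all non-leaves are $\mathcal G$-measurable. Given $\mathcal G$, the initial marks of the leaves and the $R_{jk}$ with $j\in I$, $k\in L$ are independent and keep their original laws. So the histories of the leaves are conditionally i.i.d. with law $\mu^{f_N}$, where $f_N(t)=N^{-1}\sum_{j\in I}\lambda_t(X_j)$. Consequently
$$|\varphi_N(s\sqrt N)|\le E\,\big|\mu^{f_N}(e^{is\phi})\big|^{|L|}.\tag{13}$$

*There are many leaves.* The total number $n$ of atoms is Poisson with mean $N\lambda_*T$. So $n\le2N\lambda_*T$ outside an event of exponentially small probability. Given $n$, the labels $(j,k)$ of the atoms are i.i.d. uniform. An individual outside $I$ that appears in no label is a leaf, so
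$$E\big[|L|\,\big|\,n\big]\ge\lfloor N/2\rfloor(1-2/N)^n.$$
Changing one label changes $|L|$ by at most $2$. By the bounded differences inequality, $P(|L|<c_1N)$ is exponentially small for some $c_1>0$.

*Their law is close to $\mu^{F/2}$.* Lemma 2 with $p=6$ gives
$$P\Big(\int_0^T|f_N-F/2|\,dt>\varepsilon\Big)=O(N^{-3})\qquad\text{for each }\varepsilon>0.$$
Outside this event, (2) shows that $\mu^{f_N}$ is within $\varepsilon$ of $\mu^{F/2}$ in total variation. By (3), $\mu^{F/2}$ and $\mu$ have the same null sets.

Thus $\phi$ has positive variance under $\mu^{F/2}$. For small $\varepsilon$, outside the event above, its variance under $\mu^{f_N}$ is at least some $v_0>0$. Apply the inequality $\cos y\le1-y^2/4$, valid for $|y|\le1$, to the difference of two independent copies of $s\phi$. This gives
$$|\mu^{f_N}(e^{is\phi})|^2\le1-v_0s^2/2\qquad\text{for }|s|\le s_0:=1/(2\|\phi\|).$$
With (13), this proves the first claim.

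The condition $|\mu(e^{is\phi})|<1$ says that $e^{is\phi}$ is not a.s. constant, so it also holds under $\mu^{F/2}$. By compactness, $\sup_{\mathcal K}|\mu^{F/2}(e^{is\phi})|<1$. Taking $\varepsilon$ small and using (13) proves the second claim. ∎

### 7.3 Conclusion

For any $a>0$, Esseen's smoothing inequality [Pe, Chapter V] gives
$$\sup_z\big|P_N(\eta_N(\phi)\le\sigma z)-\mathcal E_N(z)\big|\le C\int_{|u|\le a\sqrt N}\frac{|\varphi_N(u)-e_N(u)|}{|u|}\,du+\frac C{a\sqrt N},$$
with $C$ independent of $a$ and $N$.

By Lemma 6, the range $|u|\le\log N$ contributes $O(N^{-2/3}\log^6N)$. By Lemma 7, the range $\log N\le|u|\le s_0\sqrt N$ contributes $O(N^{-2})$. Taking $a=s_0$ proves (a).

In case (b), Lemma 7 with $\mathcal K=\{s_0\le|s|\le a\}$ shows that the integral is $o(N^{-1/2})$ for every fixed $a$. Since $a$ is arbitrary, (b) follows.

In case (c), Fourier inversion gives
$$\big|\sigma\sqrt N\,p_m-\mathcal E_N'(z_m)\big|\le\frac\sigma{2\pi}\Big(\int_{|u|\le\pi\sqrt N}|\varphi_N-e_N|\,du+\int_{|u|>\pi\sqrt N}|e_N|\,du\Big).$$
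By Lemmas 6 and 7, the right side is $O(N^{-2/3}\log^7N)$. This is the first claim of (c).

Divide this bound by $\sigma\sqrt N$ and sum over the $O(N^{7/12})$ integers $m$ with $|z_m|\le N^{1/12}$. The total is $o(N^{-1/2})$. Replacing $\mathcal E_N'$ by $\mathcal N'$ adds $O(N^{-1/2})$. The remaining $m$ contribute $O(N^{-1})$, by Lemma 2 with $p=12$ and the Gaussian tail bound. This proves (c). ∎

## References

- [Du] M. Duerinckx, On the size of chaos via Glauber calculus in the classical mean-field dynamics, *Comm. Math. Phys.* 382 (2021).
- [FPPZ] R. Forien, G. Pang, É. Pardoux, A. B. Zotsa-Ngoufack, Stochastic epidemic models with varying infectivity and waning immunity, arXiv:2210.04667.
- [GZ] H. Guérin, A. B. Zotsa-Ngoufack, A stochastic epidemic model with memory of the last infection and waning immunity, arXiv:2505.00601.
- [J] J. Jacod, Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales, *Z. Wahrsch. Verw. Gebiete* 31 (1975).
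- [JW] P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, *Invent. Math.* 214 (2018).
- [K] T. G. Kurtz, Strong approximation theorems for density dependent Markov chains, *Stochastic Process. Appl.* 6 (1978).
- [LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
- [Pe] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
- [PP] G. Pang, É. Pardoux, Functional central limit theorems for epidemic models with varying infectivity, arXiv:2009.11861.
- [Q1] Uniform-in-time quantitative fluctuations of large scale interacting particle systems, arXiv:2605.03057.
- [Q2] Quantitative propagation of chaos and fluctuations for kinetic McKean–Vlasov SDEs with singular interaction kernels, arXiv:2607.13379.
- [Q3] Likelihood-based inference for multi-species stochastic interacting particle systems, arXiv:2612.03975.
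- [RR] A. Röllin, N. Ross, Local limit theorems via Landau–Kolmogorov inequalities, *Bernoulli* 21 (2015).
- [ST] T. Shiga, H. Tanaka, Central limit theorem for a system of Markovian particles with mean field interactions, *Z. Wahrsch. Verw. Gebiete* 69 (1985).
- [Sz] A.-S. Sznitman, Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated, *J. Funct. Anal.* 56 (1984).
- [VW] A. W. van der Vaart, J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
- [Z1] A. B. Zotsa-Ngoufack, Functional central limit theorems for epidemic models with varying infectivity and waning immunity, arXiv:2311.02260.
- [Z2] A. B. Zotsa-Ngoufack, Functional central limit theorem and SPDE for epidemic model with memory of the last infection and waning immunity, arXiv:2505.15617.
- [Z3] A. B. Zotsa-Ngoufack, Stochastic epidemic models with pulse vaccination, varying infectivity and waning immunity, arXiv:2609.04601.
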